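# Rigidity of the generalized Kepler–Coulomb system on spaces of constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballesteros and Herranz proved that the Kepler–Coulomb system on an $N$-dimensional space of constant curvature stays maximally superintegrable when $N$ centrifugal terms are added. For $N\ge3$ we determine all real rational functions that can be added while keeping $2N-1$ independent algebraic integrals. Up to a constant, they are exactly the Calogero potentials of finite reflection groups. We assume no symmetry, homogeneity, separability or bound on the degree of the integrals. We then determine all integrals of these systems that are polynomial in the momenta. In particular, the quartic integral of Ballesteros and Herranz cannot be replaced by one of lower degree.

## 1. Known and new results

Let $M_\kappa=\{(x_0,x)\in\mathbb R\times\mathbb R^N: x_0^2+\kappa x^2=1\}$, with $x_0>0$ if $\kappa\le0$, be the space of constant curvature $\kappa$. Let $T$ be its kinetic energy. Dot products are bilinear, also for complex vectors. We study
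$$H=T-K\frac{x_0}{|x|}+U.\tag{1}$$

A *Calogero potential* is a function
$$U(x)=\sum_\alpha\frac{b_\alpha}{2(\alpha\cdot x)^2}.$$
The sum has one unit normal $\alpha$ for each mirror of a finite reflection group $W\subset O(N)$, and the $b_\alpha$ are real, nonzero and $W$-invariant. The group may be reducible or trivial.

### Previous results

* Ballesteros and Herranz [1], extending Verrier and Evans [2], treated $W=\mathbb Z_2^N$. They found $2N-1$ independent integrals of (1), one quartic and the others quadratic.
* Hakobyan, Lechtenfeld and Nersessian [3] obtained maximal superintegrability for every $W$ and $\kappa$, with a Coulomb or an oscillator term. Quantum integrals were constructed in [4] for type $A$ on the sphere, and by Feigin and Hakobyan [5] for every $W$ in flat space.
* For $N=3$, $\kappa=0$ and $W=\mathbb Z_2^3$, Kalnins and Miller [6] showed that the algebra generated by six known integrals closes polynomially.
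* The converse results we know need further hypotheses. The classifications [7, 8] concern quadratic integrals. Taniguchi's quantum results [9] assume inverse-square poles on real hyperplanes and an integral with constant principal symbol. Chalykh and Veselov [10] classified rational isochronous potentials in dimension one.

The authors of [3] "suggest that these Calogero-type deformations of the $N$-dimensional oscillator and Coulomb systems are their only modifications preserving maximal superintegrability". Theorems 1 and 2 prove precise forms of this suggestion.

### New results

Consider three properties of a Hamiltonian on $T^*M_\kappa$.

* **(a)** Every trajectory starting in some nonempty open subset of phase space projects into an algebraic curve in $M_\kappa$.
* **(b)** On some open set there are $2N-1$ functionally independent integrals that are algebraic functions.
* **(c)** There are $2N-1$ functionally independent integrals polynomial in the momenta, with coefficients rational in $x_0,x,|x|$.

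Clearly (c) ⇒ (b) ⇒ (a).

**Theorem 1.** *Let $N\ge3$ and $K\ne0$, and let $U$ be any real rational function on $M_\kappa$. For the Hamiltonian (1), each of (a), (b), (c) holds if and only if $U$ is a constant plus a Calogero potential.*

For deformations of the angular part, as considered in [3], we can include $N=2$ and the oscillator.

**Theorem 2.** *Let $N\ge2$, and let $U(x)$ be real, rational and homogeneous of degree $-2$. Let $V_c$ be $-Kx_0/|x|$ or $\omega x^2/(2x_0^2)$, where $K,\omega\in\mathbb R$ may vanish. For $T+V_c+U$, each of (a), (b), (c) holds if and only if $U$ is a Calogero potential.*

Let $q=x/x_0$ be the Beltrami coordinates, with momenta $p$. Put
$$r=\frac{|x|}{x_0},\qquad v=p+\kappa(q\cdot p)q,\qquad \ell_{ij}=q_iv_j-q_jv_i,\qquad a_i=v^2q_i-(q\cdot v)v_i .$$
Let $\mathcal A=\mathbb C[v^2,\ell_{ij},a_i]$, graded by degree in $v$.

**Theorem 3.** *Let $N\ge2$ and $K\neq0$, and let $U$ be a Calogero potential with group $W$. Fix a connected open subset of $\{x_0>0\}$ on which the potential is regular. Let $I_d$ be the space of integrals of (1) over this set that are polynomials of degree $\le d$ in the momenta, with arbitrary smooth complex coefficients. Taking the term of degree $d$ gives an isomorphism*
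$$I_d/I_{d-1}\cong\mathcal A_d^W .$$
*Every such integral is a linear combination of the explicit integrals (8) below. Moreover*
$$\sum_d\dim(I_d/I_{d-1})\,t^d=(1+t^2)\sum_{k\ge l\ge0}\dim\big(S_{(k,l)}\mathbb C^N\big)^W\,t^{2k-l},$$
*where $S_{(k,l)}$ is the Schur functor.*

**Corollary 4.** *Let $N\ge2$, $K\ne0$ and $U=\sum_i b_i/(2x_i^2)$ with all $b_i\neq0$. Let $\mathcal L_i$ be the quartic integrals of [1], and put $C_{ij}=\ell_{ij}^2+b_iq_j^2/q_i^2+b_jq_i^2/q_j^2$. Every integral polynomial in the momenta is a polynomial in*
$$H,\quad C_{ij},\quad \{C_{ij},C_{jk}\},\quad \mathcal L_i,\quad \{C_{ij},\mathcal L_i\}.$$
*At most $2N-2$ integrals of degree $\le3$ are functionally independent. Thus the degree four in [1] is optimal for all $N$ and $\kappa$.*

The "if" parts of Theorems 1 and 2 are essentially known [3, 5], and Section 6 gives a short proof of them. The new results are the "only if" parts, Theorem 3 and Corollary 4.

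Some hypotheses are unavoidable. Theorem 1 fails for $K=0$ because of resonant anisotropic oscillators. Theorem 2 fails for the complex potential $(x_1+ix_2)^{-2}$, and for the non-rational potentials of [11]. Theorems 1 and 2 make no claim about superintegrability by transcendental integrals, and we leave Theorem 1 open for $N=2$.

## 2. Removing the curvature

We use Appell's central projection [12]. Put $\sigma=1+\kappa q^2=x_0^{-2}$ and $E=q\cdot\nabla$, and note that $r^2=q^2$. We have $T=\frac12\sigma(p^2+\kappa(q\cdot p)^2)$, and the $v_i$ commute with $T$ [1].

Introduce a new time by $dt=\sigma\,dt_{\rm old}$. Hamilton's equations for $T+V$ become
$$\dot q=v,\qquad \dot v=-\sigma^{-1}\big(\nabla V+\kappa\,(EV)\,q\big).\tag{2}$$
If $V$ is a function of $q^2$, the force in (2) is $-\nabla V$. If $V=\sigma U_0(q)$ with $EU_0=-2U_0$, then $EV=-2U_0$ and the force is $-\nabla U_0$.

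For $U$ homogeneous of degree $-2$ we have $U(x)=\sigma U(q)$. So, for every $\kappa$, the systems of Theorems 2 and 3 become
$$\ddot q=-\nabla\big(V_c+U(q)\big),\qquad V_c=-K/r\ \text{ or }\ \omega q^2/2.\tag{3}$$
The substitution $p\mapsto v$ is linear and invertible, so it preserves degrees in the momenta.

## 3. Vector fields with algebraic orbits

Let $\mathcal M$ be a connected complex manifold with a locally biholomorphic map to $\mathbb C^n$. We regard affine functions on $\mathbb C^n$ as functions on $\mathcal M$. A holomorphic vector field $X$ has *orbit degree $\le D$* if, along each solution, any two affine functions $\lambda,\mu$ satisfy a nonzero polynomial equation of degree $\le D$. Every solution then lies on an algebraic curve.

Analytic functions of one variable are linearly dependent exactly when their Wronskian vanishes. So the condition says that
$$\mathrm{Wr}_D(z;\lambda,\mu)=\det\big(X^k(\lambda^i\mu^j)(z)\big),\qquad i+j\le D,\quad 0\le k<\tbinom{D+2}{2},$$
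vanishes identically. This is the extactic determinant of [13]. We get two facts.

**(F1)** The bound $D$ can be tested on any open subset. It is preserved by affine coordinate changes, by multiplying $X$ by a nonzero constant, and by locally uniform limits.

**(F2)** If all solutions starting in an open subset of $\mathbb C^n$ or $\mathbb R^n$ lie on algebraic curves, then $X$ has finite orbit degree. Indeed, each corresponding $(z,\lambda,\mu)$ is a zero of some $\mathrm{Wr}_D$. By Baire's theorem and analyticity, one $\mathrm{Wr}_D$ vanishes identically.

Under (a), the vector $v$ is tangent to an algebraic curve, and its length is determined algebraically by the energy. Hence **(a) implies that (2) has finite orbit degree.**

The next lemma is a form of the principle that algebraic leaves have finite holonomy; compare [14].

**Lemma 5 (closing lemma).** *Let $X_\varepsilon$ depend holomorphically on $\varepsilon$ near $0$ and have orbit degree $\le D$. Let $\gamma$ be a loop, based at $z_*$, in a nonconstant complex orbit of $X_0$. Let $h_\varepsilon$ be the return map of $X_\varepsilon$ along $\gamma$ on an affine hyperplane $\{\lambda=0\}$ transverse to $X_0$ at $z_*$. If $h_0$ is the identity near $z_*$, then so is $h_\varepsilon$ for small $\varepsilon$.*

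*Proof.* For $(z,\varepsilon)$ near $(z_*,0)$, the points $z,h_\varepsilon z,\dots,h_\varepsilon^Dz$ lie on one orbit. Suppose they are distinct, and choose an affine $\mu$ separating them. Divide the relation $R(\lambda,\mu)=0$ on this orbit by the largest possible power of $\lambda$. Then $R(0,\cdot)$ is a nonzero polynomial of degree $\le D$ with $D+1$ roots, which is impossible.

So the germ $(z,\varepsilon)\mapsto(h_\varepsilon z,\varepsilon)$ has order dividing $D!$. Its differential at $(z_*,0)$ is unipotent of finite order, hence the identity. A germ of finite order tangent to the identity is the identity, since its $m$-th iterate multiplies the first nonlinear term by $m$. ∎

We will expand this closing condition in $\varepsilon$, as in the Poincaré–Melnikov method.

## 4. The Coulomb term forces homogeneity

**Proposition 6.** *Under the hypotheses of Theorem 1, (a) implies $U=c+\sigma U_0(q)$, where $c\in\mathbb R$ and $U_0$ is real, rational and homogeneous of degree $-2$.*

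*Proof.* Write (2) as $\ddot q=f$, where
$$f=-Kq/r^3+g,\qquad g=-\sigma^{-1}\big(\nabla U+\kappa(EU)q\big).$$
We work on the irreducible complex variety $r^2=q^2$, $\sigma x_0^2=1$ (with $x_0=1$ if $\kappa=0$), away from $r=0$ and the poles of $U$. By rescaling time and using (F1), the equations $\ddot q=\varepsilon f$ have a common bound on their orbit degree.

For $\varepsilon=0$ the orbits are lifted straight lines, and the return map along any loop in one of them is the identity. By Lemma 5, every such loop deforms to a closed loop $\gamma_\varepsilon$ on an orbit of $\ddot q=\varepsilon f$.

Let $\mathcal C=\{q^2=0,\ q\ne0\}$. Near $\mathcal C$ we use the branch of $x_0$ equal to $1$ on $\mathcal C$. Since $N\geq3$, for $q_*\in\mathcal C$ there are vectors $v,w$ with
$$v^2=1,\qquad q_*\cdot v=w\cdot v=w^2=0,\qquad 2q_*\cdot w=-1 .$$
For small $\delta>0$ we use the lines
$$q(t)=q_*+\delta^2w+tv,\qquad\text{on which}\quad r^2=t^2-\delta^2 .$$

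**Step 1: $U$ has no pole along $\mathcal C$.** Otherwise $U=u/(q^2)^n$ near a generic $q_*$, with $n\ge1$, $u$ holomorphic and $u(q_*)\ne0$. Go twice around $|t-\delta|=\delta/2$, so that $r$ returns to its value. The velocity returns to its value along $\gamma_\varepsilon$. To first order in $\varepsilon$ this gives $\oint f(q(t))\,dt=0$.

Put $t=\delta s$. The Coulomb force is $O(\delta^{-3})$, so as $\delta\to0$,
$$\delta^{2n+2}f\to 2n\,u(q_*)\,q_*\,(s^2-1)^{-n-1}.$$
The limit has nonzero residue at $s=1$, a contradiction.

Hence $U$ is holomorphic on a small ball $B$ centred on $\mathcal C$. From now on $q_*\in B\cap\mathcal C$, and the loop is $|t|=2\delta$. The function $r$ is single-valued on this circle, and $q(t)$ maps the enclosed disc into $B$.

**Step 2: a variation formula.** *If $\beta$ is a holomorphic one-form on $B$ and $\oint_{\gamma_\varepsilon}\beta=0$ for small $\varepsilon$, then*
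$$\oint r\,d\beta(q,v)\,dt=0.\tag{4}$$

The first variation $\xi$ of the solution satisfies $\ddot\xi=f(q(t))$. Since $\ddot r=-\delta^2/r^3$ on the line,
$$\xi=K\delta^{-2}\,r\,q+(\text{a scalar function})\,v+\eta,$$
with $\eta$ holomorphic in the disc. Adjusting the return time adds another multiple of $v$. Now
$$0=\frac{d}{d\varepsilon}\Big|_{0}\oint_{\gamma_\varepsilon}\beta=\oint d\beta(\xi,v)\,dt.$$
Multiples of $v$ contribute nothing, and $\eta$ contributes nothing by Cauchy's theorem. As $K\neq0$, this proves (4).

**Step 3: injectivity.** *If $F$ is holomorphic on $B$ and $\oint rF\,dt=0$ for generic $(q_*,v)$ and all small $\delta$, then $F=0$.*

Otherwise $F=(q^2)^mF_1$ near a generic $q_*$, with $m\geq 0$ and $F_1(q_*)\ne0$. Then
$$\delta^{-2m-2}\oint rF\,dt\ \to\ F_1(q_*)\oint_{|s|=2}(s^2-1)^{m+1/2}ds=\pm2\pi i\binom{m+1/2}{m+1}F_1(q_*)\ne0 .$$

**Step 4: angular momentum.** Put
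$$m_{ij}=q_ig_j-q_jg_i=-(q_i\partial_j-q_j\partial_i)(U/\sigma).$$
Along orbits, $d(\ell_{ij}^2)=2\varepsilon\beta$ with $\beta=m_{ij}(q_i\,dq_j-q_j\,dq_i)$, so (4) applies. Since $\iota_E\beta=0$, Cartan's formula gives
$$d\beta(q,v)=\ell_{ij}\,(E+2)m_{ij}.$$
On a generic line of our family, $\ell_{ij}$ is a nonzero constant. Step 3 gives $(E+2)m_{ij}=0$.

Thus all infinitesimal rotations annihilate $(E+2)(U/\sigma)$. After shrinking $B$, this function is a convergent power series in $q^2$. The operator $E+2$ is invertible on such series. Therefore, on $B$,
$$U=\sigma U_0+\Psi(q^2),\qquad EU_0=-2U_0,$$
with $U_0$ and $\Psi$ holomorphic. By Section 2, $g=-\nabla U_0+\chi q$, where $\chi=-2\Psi'(q^2)$.

**Step 5: the Runge–Lenz vector.** Along orbits, $d(a-\varepsilon Kq/r)=\varepsilon\beta$ for the vector-valued form
$$\begin{aligned}\beta&=2q\,(g\cdot dq)-(q\cdot g)\,dq-g\,(q\cdot dq)\\&=-2\,d(U_0q)+\nabla U_0\,(q\cdot dq)+\chi\,\big(q\,(q\cdot dq)-q^2dq\big).\end{aligned}$$
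We have $E\nabla U_0=-3\nabla U_0$, and $\iota_E$ annihilates the last term. So on our lines
$$r\,d\beta(q,v)=-\frac d{dt}\big(r^3\nabla U_0\big)+r\,\big((E+3)\chi\big)\big((q\cdot v)q-q^2v\big).$$
Take the dot product with $v$ and use $(q\cdot v)^2-q^2=\delta^2$. Then (4) gives $\oint r\,(E+3)\chi\,dt=0$. By Step 3, $(E+3)\chi=0$. Since $\chi$ is a power series in $q^2$, it vanishes, and $\Psi$ is a constant $c$.

**Step 6: rationality and reality.** If $\kappa=0$, then $U_0=U-c$ is rational. If $\kappa\ne0$, write $U_0=(U-c)/\sigma=R_1(q)+x_0R_2(q)$ with $R_1,R_2$ rational. On a generic line through the origin, $U_0$ is rational by homogeneity, while $x_0$ is not. So $R_2=0$.

The decomposition $U=c+\sigma U_0$ is unique, because $1/\sigma$ is not homogeneous of degree $-2$. Hence $c$ and $U_0$ are real. ∎

## 5. Homogeneous potentials

**Proposition 7.** *Let $N\ge2$, and let $U(q)$ be real, rational and homogeneous of degree $-2$. If $\ddot q=-\nabla U$ has finite orbit degree, then $U$ is a Calogero potential.*

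In this section and in Section 7, $x$ and $y$ denote linear coordinates on $q$-space, with $x$ a scalar.

**Lemma 8.** *Let $n\ge2$ be an integer and $c\ne0$. If all solutions for the one-dimensional potential $cx^{-n}$ are algebraic functions of time, then $n=2$.*

*Proof.* Choose the energy and rescale time so that $\dot x=u$, where $u^2=1-x^{-n}$. Then $1/u$ has an algebraic primitive in $x$. Taking the normalized trace to $\mathbb C(x,u)$, and then the part odd in $u$, gives a primitive $uR(x)$ with $R$ rational. Thus
$$(1-x^{-n})R'+\tfrac n2x^{-n-1}R=1 .$$

Comparing leading terms shows that $R$ has no pole at any $x\ne0$. (At an $n$-th root of unity, a pole of order $k$ leaves a pole with the nonzero factor $\frac12-k$.) If $R$ has order $k$ at $0$, then $k=n/2$ or $k=n+1$. So $R$ is a polynomial vanishing at $0$. The behaviour at infinity forces $\deg R=1$. Hence $k=1$ and $n=2$. ∎

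*Proof of Proposition 7.* Along a solution of energy $h$ we have $\frac{d^2}{dt^2}q^2=4h$. If $h\ne0$, the coordinates $q,v$ are algebraic over $\mathbb C(q^2)$, hence algebraic functions of $t$. By (F2), the vector field on $(t,q,v)$-space has orbit degree $\le D$ for some $D$.

Call a potential *admissible* if it satisfies this bound. All its solutions are then algebraic in $t$. By (F1), admissibility is preserved by limits and by the substitutions $U\mapsto\lambda U(q_*+\mu Oq)$, where $\lambda\mu\ne0$ and $O\in O(N,\mathbb C)$. We apply Lemma 5 to hyperplanes $t=\text{const}$. It then says that perturbed solutions remain single-valued along a loop in the $t$-plane.

**Step 1: $U\,dt$ has no residues on lines.** Perturb a line $q_*+tv$ by the potential $\varepsilon U$, along a loop that avoids the poles. The first variation satisfies $\ddot\xi=-\nabla U$ and is single-valued. Therefore
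$$0=\oint t\,v\cdot\ddot\xi\,dt=-\oint t\,dU=\oint U\,dt .$$

**Step 2: the poles lie on hyperplanes.** Near a generic point $q_*$ of a polar hypersurface, write $U=u/\phi^n$ with $u(q_*)\ne0$ and $d\phi(q_*)\ne0$. If the hypersurface is not a hyperplane, there are $v,w$ such that, at $q_*$,
$$d\phi(v)=0,\qquad \tfrac12d^2\phi(v,v)=1,\qquad d\phi(w)=-1.$$
Then $\delta^{2n}U(q_*+\delta^2w+\delta sv)\to u(q_*)(s^2-1)^{-n}$. The limit has nonzero residue at $s=1$, contradicting Step 1.

Let $x=0$ be a polar hyperplane, with principal part $\sum_{k\geq1} f_k(y)x^{-k}$. On the line $x=t$, $y=y_*+tw$, the residue at $t=0$ is
$$\sum_k\frac{(w\cdot\partial_y)^{k-1}f_k(y_*)}{(k-1)!}.$$
The terms have different degrees in $w$, so each vanishes. Thus $f_1=0$, and each other $f_k$ is a polynomial, homogeneous of degree $k-2$.

Each principal part therefore has poles only on its own hyperplane. Subtracting all of them from $U$ leaves a polynomial homogeneous of degree $-2$, which is zero. So $U$ is the sum of its principal parts.

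**Step 3: non-isotropic poles are double.** Let $\alpha\cdot q=0$ be a polar hyperplane of order $n$, with $\alpha^2=1$. Use complex orthonormal coordinates with $x=\alpha\cdot q$. For generic $y_*$,
$$\varepsilon^nU(\varepsilon x,y_*+\varepsilon y)\to f_n(y_*)x^{-n}.$$
Lemma 8 gives $n=2$. So the principal part is $b_\alpha/(2(\alpha\cdot q)^2)$ for a constant $b_\alpha$.

**Step 4: there are no isotropic poles.** Suppose $\alpha\cdot q=0$ is a polar hyperplane with $\alpha^2=0$. After a real rotation it is $z=0$, where
$$z=q_1+iq_2=\rho e^{i\theta},\qquad \tilde z=q_1-iq_2=\rho e^{-i\theta},\qquad y=(q_3,\dots,q_N).$$
Its principal part is $\sum c_{jk}(y)\tilde z^jz^{-k}$, with polynomial coefficients and $0\le j\le k-2$. As $U$ is real, the principal part along $\tilde z=0$ is the conjugate expression.

Let $d\ge2$ be the largest value of $k-j$ that occurs, and choose a generic real $y_*$. (For $N=2$ there is no $y$.) Then $\varepsilon^dU(\varepsilon q_1,\varepsilon q_2,y_*+\varepsilon y)$ tends to an admissible potential
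$$U_*=\rho^{-d}G_0(\theta)+U_1,\qquad G_0=\sum_{k-j=d}\Big(c_{jk}(y_*)e^{-i(j+k)\theta}+\text{c.c.}\Big).$$
Here $U_1=0$ if $d>2$. If $d=2$, then $U_1$ is the sum of the terms from Step 3 that depend only on $q_1,q_2$. The function $G_0$ is a nonzero real trigonometric polynomial of mean zero.

Suppose $d>2$. At a maximum of $G_0$ we have $G_0>0$. The corresponding ray is invariant and carries a potential $c\rho^{-d}$ with $c\neq0$. This contradicts Lemma 8.

Suppose $d=2$. Then $U_*=G(\zeta)/\rho^2$, where $\zeta=z/\tilde z$ and $G$ is rational. The function $G$ has poles at both $0$ and $\infty$, since $\rho^2U_1$ is regular there.

Along a planar solution of energy $h$, the quantity $\Lambda=\rho^4\dot\theta^2+2G$ is constant. Also $\rho^2$ is a quadratic polynomial in $t$, with leading coefficient $2h$ and discriminant $-4\Lambda$. Choose a solution with $h\Lambda\ne0$, with $\zeta$ nonconstant, and with $\Lambda$ not a critical value of $2G$. On the compact Riemann surface of the algebraic function $\zeta(t)$,
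$$\frac{dt^2}{\rho^4}=-\frac{d\zeta^2}{4\zeta^2\,(\Lambda-2G(\zeta))}.$$
The left side has a double pole on the $t$-sphere. The right side has at most simple poles on the $\zeta$-sphere, including at $0$ and $\infty$.

Pullback with ramification index $e$ changes the order $m$ of a quadratic differential to $e(m+2)-2$. So after pullback the left side has a double pole and the right side has none. This is a contradiction.

**Step 5: $U$ is invariant under reflection in each polar hyperplane.** Write $U=b/(2x^2)+R(x,y)$ in orthonormal coordinates, with $b\ne0$. Suppose that the part of $R$ odd in $x$ is nonzero. Near a generic $(0,y_*)$ it equals $x^{2k+1}u(x,y)$, with $k\ge0$ and $c=u(0,y_*)\ne0$.

The admissible potentials $U_\varepsilon=\varepsilon^2U(\varepsilon x,y_*+\varepsilon y)$ have the form
$$U_\varepsilon=\frac b{2x^2}+S_\varepsilon(x^2,y)+\varepsilon^{2k+3}\big(cx^{2k+1}+O(\varepsilon)\big),\qquad S_\varepsilon=O(\varepsilon^2).$$
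For $\varepsilon=0$, take the solution $x=(t^2+b)^{1/2}$, $y=0$, and a circle in the $t$-plane enclosing both branch points. For all nearby solutions, $x^2$ is quadratic in $t$ with both roots inside the circle. So they are single-valued along it. By Lemma 5, the solution for $U_\varepsilon$ with the same initial data is also single-valued.

The same holds for the even potential $b/(2x^2)+S_\varepsilon$. To see this, put $X=x^2$, $Y=x\dot x$ and $Z=\dot x^2+b/x^2$. With $S=S_\varepsilon$, the equations of motion become
$$\dot X=2Y,\qquad \dot Y=Z-2X\,\partial_XS,\qquad \dot Z=-4Y\,\partial_XS,\qquad \ddot y=-\partial_yS .\tag{5}$$
This system is regular at $X=0$, and it is linear for $\varepsilon=0$. For small $\varepsilon$ its solution is holomorphic on the closed disc, and $X$ has two zeros inside. So $x$ is single-valued along the circle.

The $x$-components of these two solutions differ by $\varepsilon^{2k+3}\xi+O(\varepsilon^{2k+4})$. Here $\xi$ is single-valued and satisfies
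$$\ddot\xi+3bx^{-4}\xi=-(2k+1)\,c\,x^{2k}.$$
The unperturbed solutions $x_\lambda=(\lambda^2t^2+b\lambda^{-2})^{1/2}$ give a single-valued solution $\eta=\partial_\lambda x_\lambda|_{\lambda=1}$ of the homogeneous equation. Hence
$$0=\oint d(\eta\dot\xi-\dot\eta\xi)=-c\,\partial_\lambda\Big|_{\lambda=1}\oint x_\lambda^{2k+1}dt .$$
But expansion at infinity gives
$$\oint x_\lambda^{2k+1}dt=\pm2\pi i\binom{k+1/2}{k+1}b^{k+1}\lambda^{-2k-3},$$
whose derivative in $\lambda$ is nonzero. This contradiction shows that $R$ is even in $x$.

**Step 6: the reflection group.** We now have $U=\sum b_\alpha/(2(\alpha\cdot q)^2)$ with $\alpha^2=1$. The reflections $s_\alpha=1-2\alpha\alpha^{T}$ permute the finite set $\Delta=\{\pm\alpha\}$ and preserve the $b_\alpha$.

Since $U$ is real, $\Delta$ is stable under conjugation. Its span is therefore the complexification of a real subspace, and so is nondegenerate. The group $W$ generated by the $s_\alpha$ fixes the orthogonal complement pointwise. It thus acts faithfully on $\Delta$ and is finite.

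The element $s_\alpha s_{\bar\alpha}=s_\alpha s_\alpha^*$ is positive definite Hermitian and has finite order, so it equals $1$. Hence $\bar\alpha=\pm\alpha$, and $\alpha^2=1$ forces $\alpha$ to be real. Thus $\Delta$ is a real root system with real invariant couplings. ∎

**Proof of necessity in Theorems 1 and 2.** Assume (a). Proposition 6 reduces Theorem 1 to Theorem 2. In Theorem 2, equation (3) has finite orbit degree. The scaling $q\mapsto\lambda q$, $t\mapsto\lambda^2t$ leaves $U$ unchanged and replaces $K,\omega$ by $\lambda K,\lambda^4\omega$. Let $\lambda\to0$, and apply (F1) and Proposition 7. ∎

## 6. Construction of integrals

We combine the universal Lax pair of [15] with the Runge–Lenz construction of [3, 5]. Let $U$ be a Calogero potential, and choose $W$-invariant $c_\alpha\in\mathbb C$ with $c_\alpha^2=-b_\alpha$. We work in the crossed product of $W$ with the algebra of functions of $(q,v)$, in which $W$-invariant functions are central. Put
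$$\Gamma_i=\sum_\alpha\frac{c_\alpha\alpha_i}{\alpha\cdot q}\,s_\alpha,\qquad M=\frac12\sum_\alpha\frac{c_\alpha}{(\alpha\cdot q)^2}\,s_\alpha,\qquad P_i=v_i+\Gamma_i .$$
Direct calculation gives $[M,q_i]=-\Gamma_i$ and $[M,v_i]=\dot\Gamma_i$.

The Dunkl operators $\partial_i-\Gamma_i$ commute, and the sum of their squares is $\nabla^2+2U+2M$ ([16]; see [5, §§2–3]). The part of $[\partial_i-\Gamma_i,\nabla^2+2U+2M]=0$ that is quadratic in the $c_\alpha$ reads $[M,\Gamma_i]=-\partial_iU$.

Let $d/dt$ be the derivative along (3). These three identities show that the derivation $\mathcal D=d/dt-[M,\cdot\,]$ satisfies
$$\mathcal Dq_i=P_i,\qquad \mathcal DP_i=-\partial_iV_c.\tag{6}$$

In the Coulomb case put $h=\frac12v^2-K/r+U(q)$, so that $\frac d{dt}(q\cdot v)=2h+K/r$. By (6), $\mathcal D$ annihilates
$$\hat\ell_{ij}=q_iP_j-P_iq_j,\qquad \hat a_i=(2h+K/r)\,q_i-(q\cdot v)P_i.\tag{7}$$

Define $\operatorname{tr}\big(\sum_wf_ww\big)$ to be the $W$-average of $f_1$. This map vanishes on commutators and commutes with $d/dt$. Therefore the functions
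$$h^m\operatorname{tr}\big(\text{any product of the }\hat\ell_{ij}\text{ and }\hat a_i\big)\tag{8}$$
are integrals.

The top terms of $2h,\hat\ell_{ij},\hat a_i$ in $v$ are $v^2,\ell_{ij},a_i$. So **every element of $\mathcal A^W_d$ is the term of degree $d$ of a combination of the integrals (8) that has degree $\le d$.**

Put $\ell^2=\sum_{i<j}\ell_{ij}^2$. Since $\sum_k\ell_{ik}a_k=-\ell^2v_i$, the fraction field of $\mathcal A$ is $\mathbb C(v_i,\ell_{ij})$. It has transcendence degree $2N-1$, and hence so does $\mathcal A^W$. Choose $2N-1$ algebraically independent real homogeneous elements of $\mathcal A^W$. The real parts of the corresponding integrals are functionally independent, because their top terms are. This proves (c).

For the oscillator, use $\hat\ell_{ij}$ and $P_iP_j+\omega q_iq_j$ in the same way. Their top terms $\ell_{ij}$ and $v_iv_j$ again have transcendence degree $2N-1$. This completes the proofs of Theorems 1 and 2. ∎

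## 7. All polynomial integrals

By Section 2, it suffices to prove Theorem 3 for $\ddot q=-\nabla V$ with $V=-K/r+U(q)$. By Section 6, the first two assertions follow once we show
$$\dim I_d\le\dim\mathcal A^W_{\le d}.\tag{9}$$

### 7.1 Prolongation

We recall the standard prolongation of the Killing equations. Write an integral as $F=\sum_{k\le d}F_k$, with $F_k$ homogeneous of degree $k$ in $v$. Then
$$(v\cdot\partial_q)F_k=\nabla V\cdot\partial_vF_{k+2}.$$
The operator $v\cdot\partial_q$ is injective on polynomials of bidegree $(k+1,k)$ in $(q,v)$, since it is an $\mathfrak{sl}_2$ raising operator acting on weight $-1$. So the $q$-derivatives of $F_k$ of order $k+1$ are determined linearly by the derivatives of order $k$ of the right side.

Let $\mathbf F(q)$ collect the derivatives of order $\le k$ of the coefficients of $F_k$, for all $k\le d$. It satisfies a linear system
$$\partial_i\mathbf F=B_i(q)\mathbf F,\tag{10}$$
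where the $B_i$ are affine in finitely many derivatives of $V$. Hence $F$ is analytic and is determined by the value of $\mathbf F$ at one point. It continues analytically along every real or complex path on which $V$ is regular.

### 7.2 The Kepler problem

Let $R$ be the coordinate ring of the affine cone over the Grassmannian $\mathrm{Gr}(2,N+1)$, with Plücker coordinates $J_{ij}$ and $J_{0i}=A_i$. It is a unique factorization domain of dimension $2N-1$, and the cone is smooth away from $0$. Give $h,J,A$ the weights $2,1,2$, and put
$$\Theta=A^2-2hJ^2\in R[h],\qquad J^2=\sum_{1\le i<j}J_{ij}^2 .$$
The ring $R$ is bigraded by the degrees in $J$ and $A$, so $J^2$ is coprime to both $A^2$ and $A^2-K^2$. Thus $\Theta$ and $\Theta-K^2$, which are linear in $h$, are prime.

The surjection $R[h]\to\mathcal A$ given by $(h,J,A)\mapsto(v^2/2,\ell,a)$ kills $\Theta$. Comparing dimensions gives
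$$\mathcal A\cong R[h]/(\Theta).\tag{11}$$

**Lemma 9.** *Let $U=0$ and $K\ne0$. Every polynomial integral is a polynomial in $h$, $\ell$ and $a-Kq/r$, and its top term lies in $\mathcal A$.*

*Proof.* **The coefficients are regular.** Let
$$Q=\{(q,r):r^2=q^2\ne0\}\cong\mathbb C^*\times\{n^2=1\},\qquad n=q/r.$$
A generic complex Kepler orbit has the form
$$n=e_1\cos\theta+e_2\sin\theta,\qquad r=\ell^2/(K+e\cos\theta),$$
with $e_1,e_2$ orthonormal, $e$ constant and $v$ rational in $e^{i\theta}$. A loop around a zero of the denominator and the loop $\theta\mapsto\theta+2\pi$ generate $\pi_1(Q)$. The integral $F$ is constant along orbits, so its coefficients are single-valued on $Q$.

On a smooth affine variety, a holomorphic function with regular differential is regular, because algebraic and analytic de Rham cohomology agree [17]. By Section 7.1 and descending induction on $k$, the function $F$ is regular on $Q\times\mathbb C^N$.

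**The space of orbits.** Let $\mathcal Y=\operatorname{Spec}R[h]/(\Theta-K^2)$. It is irreducible. It is smooth by Euler's identity in $(J,A)$, since $K\ne0$. We claim that
$$\pi=(h,\ \ell,\ a-Kq/r):Q\times\mathbb C^N\to\mathcal Y$$
is surjective.

* If $J^2\ne0$, the fibre consists of the points with $r=J^2/(K+A\cdot n)$ and $v=-J(A+Kn)/J^2$. Here $J$ acts as a matrix, and $n$ runs over the unit vectors in the plane of $J$ with $K+A\cdot n\neq0$. This fibre is one orbit.
* If $J^2=0$, then $n_0=-A/K$ is a unit vector, and $J=n_0\wedge w$ with $w\cdot n_0=w^2=0$. Choose $\rho$ and $r\neq0$ with $h=\rho^2/2-K/r$, and put $\lambda=-\rho r/K$. Then $q=rn_0+\lambda w$, $v=\rho n_0+(1+\lambda\rho)w/r$ is a preimage.

Since $F$ is constant on generic fibres, $F=\varphi\circ\pi$ with $\varphi$ rational on $\mathcal Y$. As $\pi$ is surjective and $F$ is regular, $\varphi$ has no polar divisor. As $\mathcal Y$ is smooth, $\varphi$ is regular.

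**The top term.** Represent $\varphi$ by an element of $R[h]$ of least weight. Its top component is not divisible by $\Theta$, since otherwise replacing $\Theta$ by $K^2$ would lower the weight. By (11), the image of this component in $\mathcal A$ is nonzero. It is therefore the top term of $F$. ∎

### 7.3 Proof of Theorem 3

If $W$ is trivial, Lemma 9 gives (9). Otherwise, by (10), the integrals extend to a whole chamber of $W$, which is a convex cone. The potentials
$$V_\varepsilon=-K/r+\varepsilon U=\varepsilon^{-1}V(q/\varepsilon),\qquad\varepsilon>0,$$
are equivalent under scaling. So they all have the same dimension $\nu=\dim I_d$.

For each $\varepsilon$ choose a basis of integrals whose vectors $\mathbf F(q_*)$, at a fixed point $q_*$, are orthonormal. By (10), along a subsequence $\varepsilon\to0$ these bases converge locally uniformly, with derivatives. The limits are $\nu$ linearly independent Kepler integrals of degree $\le d$. By Lemma 9 they are defined for all $q\neq0$.

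We show that each limit $F^0=\lim F^\varepsilon$ is invariant under the reflection $s$ in any wall $x=0$ of the chamber. Let $b$ be the coupling of this wall, and let $x>0$ on the chamber. We may assume $b>0$, since $F(q,v)\mapsto F(q,iv)$ takes integrals for $V$ to integrals for $-V$.

Take a short Kepler trajectory $z(t)$, $0\le t\le\tau$, that starts in the chamber and crosses this wall transversally at a generic point. Near that point,
$$V_\varepsilon=\frac{\varepsilon b}{2x^2}+S(x^2,y)+\varepsilon R_1,$$
with $S=-K/r$ and $R_1$ smooth.

Let $z_\varepsilon(t)$ be the solution for $V_\varepsilon$ with the same initial data. By conservation of energy, $Z=\dot x^2+\varepsilon b/x^2$ is uniformly bounded. So $x$ stays positive and $\dot x$ is bounded. Hence $(X,Y,Z,y)$ satisfies the regular system (5) up to an error $O(\varepsilon)$.

By Gronwall's inequality, these variables and $\dot y$ converge to those of $z(t)$. Since $z_\varepsilon$ stays in $x>0$, this means $z_\varepsilon(\tau)\to s\,z(\tau)$. The function $F^0\circ s$ is also a Kepler integral, so
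$$F^0(z(0))=\lim F^\varepsilon(z_\varepsilon(\tau))=F^0(s\,z(\tau))=F^0(s\,z(0)).$$
This holds on an open set of initial data, and so everywhere.

The reflections in the walls generate $W$. The limits therefore span a $\nu$-dimensional space of $W$-invariant Kepler integrals. By Lemma 9, the top terms of its elements lie in $\mathcal A^W$. This proves (9).

Finally, the part of $R$ of degree $k$ is $S_{(k,k)}\mathbb C^{N+1}$. It restricts to $\bigoplus_{l=0}^k S_{(k,l)}\mathbb C^N$, where the $l$-th summand has weight $2k-l$. By (11), passing from $R^W$ to $\mathcal A^W$ multiplies the Hilbert series by $(1-t^4)/(1-t^2)=1+t^2$. ∎

### 7.4 Proof of Corollary 4

The quartic integrals of [1] are
$$\mathcal L_i=\operatorname{tr}\hat a_i^2=\big((2h+K/r)q_i-(q\cdot v)v_i\big)^2+b_i(q\cdot v)^2/q_i^2 .$$
Also $H=h+\frac\kappa2\Omega$, where $\Omega=\sum_{i<j}C_{ij}+\sum_ib_i$ is the angular part of the Hamiltonian.

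We use the first fundamental theorems for $SL_2$ and $SO_3$ [18]. The ring $R$ consists of the $SL_2$-invariants of $u_0,\dots,u_N\in\mathbb C^2$, with $J_{\mu\nu}=\det(u_\mu,u_\nu)$. The group $W=\mathbb Z_2^N$ changes the signs of $u_1,\dots,u_N$. Every element of $R$ has even total degree, so the elements of $R^W$ are even in $u_0$ as well.

Thus $R^W$ is a quotient of the ring of $SO_3$-invariants of $N+1$ vectors, obtained by evaluating at $u_\mu^2\in S^2\mathbb C^2$. It is generated by the scalar and triple products, which are proportional to $J_{\mu\nu}^2$ and $J_{\mu\nu}J_{\nu\lambda}J_{\lambda\mu}$. By (11), $\mathcal A^W$ is generated by
$$v^2,\qquad \ell_{ij}^2,\qquad \ell_{ij}\ell_{jk}\ell_{ki},\qquad a_i^2,\qquad \ell_{ij}a_ia_j .$$

For every $\kappa$, the $\ell_{ij}$ generate rotations and $a$ transforms as a vector. So, up to nonzero factors, these generators are the top terms of $h$, $C_{ij}$, $\{C_{ij},C_{jk}\}$, $\mathcal L_i$ and $\{C_{ij},\mathcal L_i\}$. The first assertion follows from Theorem 3 by induction on the degree.

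In particular, $I_3$ is spanned by $1$, $H$, the $C_{ij}$ and the $\{C_{ij},C_{jk}\}$. The last two families are integrals of $\Omega$ on $T^*S^{N-1}$, so at most $2N-3$ of them are independent. Together with $H$, this gives at most $2N-2$. ∎
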